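\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The conjugacy problem in topological full groups]{The conjugacy problem in topological full groups of substitutive and sofic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that conjugacy is decidable in the topological full group of a primitive substitutive subshift, of a minimal dendric subshift with recursive language, and of a two-sided sofic shift. In the first two cases it is also decidable in the simple commutator subgroup. We also construct a minimal subshift for which this finitely generated simple amenable group has solvable word problem and unsolvable conjugacy problem.
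\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topological full groups}

The topological full group $[[X]]$ of a subshift $X\subset A^\Z$ consists of the homeomorphisms that are locally powers of the shift. When $X$ is infinite and minimal, $[[X]]$ determines $X$ up to flip conjugacy \cite{GPS}, and its commutator subgroup $[[X]]'$ is simple, finitely generated \cite{Matui} and amenable \cite{JM}. These were the first infinite groups known to have these three properties. See \cite{Cornulier} for a survey.

R. Grigorchuk and K. Medynets \cite{GM} settled the word problem: it is solvable in $[[X]]'$ if and only if the language of $X$ is recursive. We deal with the next of Dehn's problems.

\subsection{The conjugacy problem}

To our knowledge the three questions below were open, the first one even for the Fibonacci subshift.

\subsubsection{Minimal subshifts}

Let $X$ be an infinite minimal subshift with recursive language.

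\begin{center}
Can one decide whether two elements of $[[X]]$, or of $[[X]]'$, are conjugate?
\end{center}

We show that one can when $X$ is primitive substitutive or dendric (Theorem \ref{theo:minimal}). This covers the Thue--Morse subshift and, when their language is recursive, Sturmian subshifts, Arnoux--Rauzy subshifts and codings of interval exchanges satisfying Keane's condition.

The problem is first reduced to a cohomological equation with values in $\Z\wr\mathfrak{S}_k$. Related permutations appear in the work of Alvin, Ash and Ormes on bounded speedups \cite{AAO}. The equation is then solved with return words. In the substitutive case we use F. Durand's method \cite{Du98,Du12} of deriving a sequence until it repeats.

\subsubsection{The word problem and the conjugacy problem}

One may hope that no hypothesis is needed beyond that of \cite{GM}.

\begin{center}
If $[[X]]'$ has solvable word problem, does it have solvable conjugacy problem?
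\end{center}

The answer is no (Theorem \ref{theo:undec}). A finitely presented simple group with unsolvable conjugacy problem was built by E. Scott \cite{Scott}, but it is not amenable.

\subsubsection{Sofic shifts}

The topological full group of a full shift is the group of one-state reversible Turing machines that never write on their tape \cite{BKS}. V. Salo \cite{Salo} proved that conjugacy is undecidable when writing is allowed. He also proved that $[[A^\Z]]$ has finitely generated subgroups with co-NP-complete word problem.

\begin{center}
Is conjugacy decidable in $[[A^\Z]]$?
\end{center}

We show that it is, and give an algorithm for all sofic shifts (Theorem \ref{theo:sofic}). The idea of pumping idempotent factors to decide the existence of a local rule comes from Salo and T\"orm\"a \cite{ST}. Here the rule takes unbounded integer values, which become the unknowns of a linear system. M. Tarocchi \cite{Tarocchi} solved the conjugacy problem for the full groups of \emph{one-sided} edge shifts. Those are relatives of Thompson's group $V$, and are not the groups studied here.

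\subsection{Some definitions}

\subsubsection{Subshifts}

Subshifts are two-sided and $T$ is the left shift. The language of $X$ is $\LL(X)$, its words of length $n$ form $\LL_n(X)$, and $[w]$ is the set of $x\in X$ with $x_{[0,|w|)}=w$. Clopen sets, and continuous maps to discrete sets, are given to algorithms by local rules. To \emph{recode} $X$ is to replace it by a higher block presentation.

The subshift $X$ is \emph{sofic} if $\LL(X)$ is regular. It is \emph{dendric} if, for each $w\in\LL(X)$, the following bipartite graph is a tree: the vertices are the left and the right extension letters of $w$, and $a$ is joined to $b$ when $awb\in\LL(X)$. A one-sided sequence is \emph{primitive substitutive} if it is a letter-to-letter image of a fixed point of a primitive substitution. The subshift with the same factors is minimal, has a recursive language, and is also called primitive substitutive.

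\subsubsection{Return words}

Let $X$ be minimal and let $w\in\LL(X)$ be non-empty. A \emph{return word} to $w$ is a non-empty word $r$ such that $rw\in\LL(X)$ and $w$ occurs in $rw$ exactly twice, as a prefix and as a suffix. They form a finite set $\RR_w$, which is computable if $\LL(X)$ is recursive.

Let $u$ be a non-empty prefix of a uniformly recurrent sequence $z$. Number the return words to $u$ from $1$ to $d$ by order of appearance in $z$. This defines a morphism $\Theta_{z,u}:\{1,\dots,d\}^*\to A^*$. The \emph{derived sequence} $\mathcal{D}_u(z)$ is defined by $\Theta_{z,u}(\mathcal{D}_u(z))=z$.

\subsubsection{Full groups}

For a clopen set $U\subset X$ and $x\in X$, put $U_x=\{i\in\Z: T^ix\in U\}$. A \emph{local bijection} $h:U\to V$ between clopen sets is a family of bijections $h_x:U_x\to V_x$ such that
$$h_x(i)=i+n_h(T^ix)$$
for some continuous map $n_h:U\to\Z$. We write $U\approx V$ if there is one.

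The group $[[X]]$ is the group of local bijections $X\to X$, with $(gh)_x=g_xh_x$. An element $g$ acts on $X$ by $x\mapsto T^{n_g(x)}x$. This action is faithful when aperiodic points are dense, in particular for infinite minimal subshifts and infinite irreducible sofic shifts. We then recover the usual group of homeomorphisms.

\section{Orbits and traversals}

In this section $X$ is any subshift and $g,g'\in[[X]]$.

\subsection{Short orbits}

Let $X_\ell(g)$ be the set of $x$ such that the $g_x$-orbit of $0$ has exactly $\ell$ elements. Let $U_\ell(g)$ be the subset on which $0$ is the least element of this orbit. Let $X_{>L}(g)$ be the complement of $X_1(g)\cup\dots\cup X_L(g)$. All these sets are clopen and are computable from $g$ and $\LL(X)$.

\begin{lemma}\label{lemma:split}
Let $L\geq1$. The elements $g$ and $g'$ are conjugate if and only if
\begin{enumerate}
\item $U_\ell(g)\approx U_\ell(g')$ for all $\ell\leq L$, and
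\item there is a local bijection $h:X_{>L}(g)\to X_{>L}(g')$ with $h_xg_x=g'_xh_x$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A conjugator $h$ preserves the sizes of orbits, which gives (2). For (1), send $\min O$ to $\min h_x(O)$ for each orbit $O$ of size $\ell$. Conversely, a local bijection $k:U_\ell(g)\to U_\ell(g')$ extends to a conjugacy $X_\ell(g)\to X_\ell(g')$ by $g_x^t(i)\mapsto (g'_x)^t(k_x(i))$. These maps and the map in (2) together form a conjugator.
\end{proof}

The next lemma is classical for minimal systems (see \cite{GPS}).

\begin{lemma}\label{lemma:flux}
Let $U,V$ be clopen and let $Y=\{x:U_x=V_x=\emptyset\}$. Then $U\approx V$ if and only if there is a continuous $f:X\to\Z$ that vanishes on $Y$ and satisfies $f\circ T-f=\one_U-\one_V$.
\end{lemma}

\begin{proof}
Given $h:U\to V$, take
\begin{equation}\label{eq:flux}
f(x)=\#\{i\in U_x: i<0\leq h_x(i)\}-\#\{i\in U_x: h_x(i)<0\leq i\}.
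\end{equation}

Conversely, let $f$ be given and let $M=\max|f|$. By compactness there is $\gamma$ such that $f(T^ix)=0$ whenever $[i-\gamma,i+\gamma]$ misses $U_x\cup V_x$. Fix $x$ and define $F,G:\Z\to\Z$ by $F(0)=f(x)$, $G(0)=0$ and
$$F(i+1)-F(i)=\one_{U_x}(i),\qquad G(i+1)-G(i)=\one_{V_x}(i).$$
Then $F(i)-G(i)=f(T^ix)$. Match $i\in U_x$ with $j\in V_x$ when $F(i)=G(j)$. This partial bijection commutes with the shift.

Let $i\in U_x$ with $F(i)\geq G(i)$, and suppose that $i$ has no partner in $[i,i+d]$. Then $G\leq F(i)<F$ on $(i,i+d+1]$. So $f(T^jx)>0$ there, and each of $U_x$, $V_x$ has at most $M$ points in $(i,i+d]$. By the choice of $\gamma$ we get $d<(2M+1)(2\gamma+1)$. If $F(i)<G(i)$, the same argument applies to the left of $i$. The points of $V_x$ are treated symmetrically. Hence every point has a partner at bounded distance, and the matching is a local bijection.
\end{proof}

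\subsection{Traversals}\label{subsec:trav}

We recode $X$ so that $n_g$, $n_{g'}$, $n_{g^{-1}}$ and $n_{g'^{-1}}$ depend only on $x_0$, and we let $\kappa\geq1$ bound their absolute values. The following notions are a form of the crossing tables of two-way automata \cite{Shep}.

Draw an arrow from each $i\in\Z$ to $g_x(i)$. Let $I$ be an interval with at least $\kappa$ points. No arrow jumps over $I$, and the arrows with an end in $I$ are determined by the word $w=x_I$. A \emph{strand} of $I$, or of $w$, is a maximal path inside $I$ that does not lie on a cycle contained in $I$. It has an entering arrow and an exiting arrow. It is a \emph{traversal} if it enters on one side of $I$ and exits on the other, so a traversal is either rightward or leftward. The first vertex of a traversal $s$ is denoted by $o(s)$. We write $S(w)$ for the set of traversals of $w$, and $S'(w)$ for the same set defined with $g'$. We use two facts.

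\begin{itemize}
\item[(T1)] A path from one side of $I$ to the other contains a traversal of $I$ in the same direction.
\item[(T2)] If $I\subset J$, then $J$ has at most as many traversals as $I$. If the numbers are equal, each traversal of $J$ contains exactly one traversal of $I$, and this defines a bijection.
\end{itemize}

The second follows from the first because distinct traversals of $J$ are disjoint.

\begin{lemma}\label{lemma:glue}
Let $x\in X$. Let $(I_n)_{n\in\Z}$ be intervals of the same length, at least $\kappa$, with strictly increasing left ends. Let $J_n$ be the smallest interval containing $I_n\cup I_{n+1}$. Suppose that all the $I_n$ and $J_n$ have the same number $k$ of traversals. Then $g_x$ has exactly $k$ infinite orbits, and each contains exactly one traversal of each $I_n$. The finite orbits contain none.
\end{lemma}

\begin{proof}
A rightward traversal of $J_n$ begins with a traversal of $I_n$ and ends with a traversal of $I_{n+1}$. For a leftward one the order is reversed. By (T2), the traversals of the $J_n$ therefore glue, along those of the $I_n$, into $k$ unbounded bi-infinite paths. Each of these is an infinite orbit.

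For $m<n$, the parts of these paths between their traversals of $I_m$ and $I_n$ are $k$ distinct traversals of the interval spanned by $I_m$ and $I_n$. By (T2), each contains exactly one traversal of $I_j$ for $m\leq j\leq n$. Letting $m\to-\infty$ and $n\to+\infty$, we see that each path contains exactly one traversal of $I_j$. In particular the $k$ orbits are distinct. Any other orbit contains no traversal of any $I_n$, so it is bounded by (T1).
\end{proof}

\section{The conjugacy problem for minimal subshifts}

In this section $X$ is infinite and minimal, and $\LL(X)$ is recursive.

\subsection{Reduction to a cohomological equation}

Let $W_k$ be the group of bijections of $\{1,\dots,k\}\times\Z$ that commute with $(j,t)\mapsto(j,t+1)$. Thus $W_k=\Z^k\rtimes\mathfrak{S}_k$, and we let $\pi:W_k\to\mathfrak{S}_k$ be the projection. For continuous $c,c':X\to W_k$, we consider the continuous solutions $b:X\to W_k$ of
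\begin{equation}\label{eq:coh}
b(x)\,c(x)=c'(x)\,b(Tx).
\end{equation}
When $c=c'$ they form a group under the pointwise product.

We say that $X$ has \emph{computable cohomology} if there is an algorithm which, given $k$, $c$ and $c'$, decides whether \eqref{eq:coh} has a solution and, when $c=c'$, outputs a finite generating set of the group of solutions. This property is not affected by recoding.

\begin{prop}\label{prop:reduction}
Suppose that $X$ has computable cohomology. Then conjugacy is decidable in $[[X]]$. Moreover, given $g\in[[X]]$, one can compute a bound $L$ on the sizes of the finite orbits of $g$, and a finite generating set of the group $C_\infty$ of elements that commute with $g$ and are supported in $X_{>L}(g)$.
\end{prop}

\begin{proof}
Recode as in Section \ref{subsec:trav}. Search for a word $w$, with $|w|\geq\kappa$, such that
$$\#S(rw)=\#S(w)\quad\text{and}\quad\#S'(rw)=\#S'(w)\qquad\text{for all }r\in\RR_w.$$
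The search ends. Indeed, by minimality some word contains both a word minimizing $\#S$ and a word minimizing $\#S'$, and it is suitable by (T2).

Apply Lemma \ref{lemma:glue} to the occurrences of $w$. Every $g_x$ has exactly $k=\#S(w)$ infinite orbits. By (T1), a finite orbit never has points on both sides of an occurrence of $w$. So its size is at most $L=2(|w|+\max_{r\in\RR_w}|r|)+1$. The same holds for $g'$. If $\#S'(w)\neq k$, then $g$ and $g'$ are not conjugate, so we assume $\#S'(w)=k$.

We test the two conditions of Lemma \ref{lemma:split}. In Lemma \ref{lemma:flux} the set $Y$ is empty unless $U=V=\emptyset$. So condition (1) consists of finitely many equations \eqref{eq:coh} in $W_1=\Z$, and is decidable.

For condition (2), write $S(w)=\{s_1,\dots,s_k\}$. For $x\in[w]$ put $\psi_x(j,t)=g_x^t(o(s_j))$. For general $x$ put $\psi_x=m+\psi_{T^mx}$, where $m\geq0$ is least with $T^mx\in[w]$. Then $\psi_x$ is a bijection from $\{1,\dots,k\}\times\Z$ to the union of the infinite orbits of $g_x$, and
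$$c(x)=\psi_x^{-1}\circ(1+\psi_{Tx})\in W_k.$$
The map $c$ is continuous and computable: it is the identity outside $[w]$, and on $[rw]$, for $r\in\RR_w$, it is read from the traversals of $rw$. Define $\psi'_x$ and $c'$ in the same way from $g'$.

The bijections $h_x$ between the unions of infinite orbits that satisfy $h_xg_x=g'_xh_x$ are exactly the maps
$$h_x=\psi'_x\,b(x)\,\psi_x^{-1},\qquad b(x)\in W_k.$$
We have $h_x\circ(1+\psi_{Tx})=\psi'_x\,b(x)c(x)$ and $1+h_{Tx}\circ\psi_{Tx}=\psi'_x\,c'(x)b(Tx)$. So the relation $h_x(1+i)=1+h_{Tx}(i)$ is equivalent to \eqref{eq:coh}. For fixed $(j,t)$, the integers $\psi_x(j,t)$ and $\psi'_x(j,t)$ are locally constant in $x$. Hence $h_x(0)$ is continuous on $X_{>L}(g)$ if and only if $b$ is continuous.

Thus condition (2) is equivalent to the solvability of \eqref{eq:coh}. When $g=g'$, the correspondence $b\mapsto h$ is a computable isomorphism from the group of solutions onto $C_\infty$.
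\end{proof}

\subsection{Solving the equation with return words}

Replacing $c,c',b$ by their compositions with a power of $T$, we may assume that $c$ and $c'$ depend only on $x_{[0,m)}$. Put $c_n(x)=c(x)c(Tx)\cdots c(T^{n-1}x)$, and define $c'_n$ likewise. A solution satisfies
\begin{equation}\label{eq:iter}
b(x)\,c_n(x)=c'_n(x)\,b(T^nx)\qquad(n\geq0).
\end{equation}

Fix $w\in\LL(X)$ with $|w|\geq m$, and let $F$ be the free group with basis $\RR_w$. For $r\in\RR_w$, the maps $c_{|r|}$ and $c'_{|r|}$ are constant on $[rw]$. Their values define homomorphisms $\rho,\rho':F\to W_k$.

Let $v\in\LL(X)$ have prefix $w$. Cutting at the occurrences of $w$ writes each return word to $v$ as a product of return words to $w$. Let $H_v\leq F$ be the subgroup generated by these products, and put
$$B_v=\{\beta\in W_k:\beta\rho(r)=\rho'(r)\beta\text{ for all }r\in H_v\}.$$
Once $\pi(\beta)$ is fixed, membership in $B_v$ is a finite system of linear equations in the $\Z^k$-component of $\beta$. So we can decide whether $B_v$ is empty. When $\rho=\rho'$ we can also compute generators of the group $B_v$: take a basis of $B_v\cap\Z^k$ and one element over each permutation in $\pi(B_v)$.

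\begin{lemma}\label{lemma:return}
Let $v\in\LL(X)$ have prefix $w$. Suppose that $B_{v'}=B_v$ for arbitrarily long words $v'\in\LL(X)$ with prefix $v$. Then every solution of \eqref{eq:coh} is constant on $[v]$, and taking this constant is a bijection from the set of solutions onto $B_v$, with computable inverse.
\end{lemma}

\begin{proof}
By \eqref{eq:iter} and minimality, a solution is determined by its restriction to any non-empty clopen set. Given $\beta\in B_v$, put
$$b_\beta(x)=c'_n(x)\,\beta\,c_n(x)^{-1},$$
where $n\geq0$ is least with $T^nx\in[v]$. This map is continuous. It satisfies \eqref{eq:coh} outside $[v]$ by construction, and on $[v]$ because $\beta\in B_v$.

Conversely, let $b$ be a solution, depending only on $x_{[-q,q]}$. Choose $v'$ as in the statement with $|v'|>2q+m$. Then $b\circ T^q$, $c_q$ and $c'_q$ are constant on $[v']$. By \eqref{eq:iter}, $b$ takes a constant value $\beta$ on $[v']$, and $\beta\in B_{v'}=B_v$. Since $b$ and $b_\beta$ agree on $[v']$, they are equal.
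\end{proof}

It remains to find such a word $v$. We rely on the two following known results.

\begin{theo}[\cite{Tree}]\label{theo:tree}
In a minimal dendric subshift, the return words to any word form a basis of the free group on the letters of the subshift.
\end{theo}

\begin{theo}[\cite{Du98,Du12}]\label{theo:durand}
Let $z$ be a non-periodic primitive substitutive sequence, $u$ a non-empty prefix of $z$, and $y=\mathcal{D}_u(z)$.
\begin{enumerate}
\item The word $u'=\Theta_{z,u}(1)u$ is a prefix of $z$, and we have $\Theta_{z,u'}=\Theta_{z,u}\Theta_{y,1}$ and $\mathcal{D}_{u'}(z)=\mathcal{D}_1(y)$.
\item The sequence $z$ has finitely many derived sequences.
\item One can compute $\Theta_{z,u}$, and a presentation of $y$ as a morphic image of a fixed point of a primitive substitution. Equality of two sequences presented in this way is decidable.
\end{enumerate}
\end{theo}

In the substitutive case the groups $H_v$ may decrease forever. The next lemma shows that the sets $B_v$ still stabilize, at a computable time.

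\begin{lemma}\label{lemma:stab}
Let $F$ be a free group of rank $d$, $\theta$ an endomorphism of $F$, and $\rho,\rho':F\to W_k$ homomorphisms. Put
$$B_j=\{\beta\in W_k:\beta\rho(r)=\rho'(r)\beta\text{ for all }r\in\theta^j(F)\}.$$
One can compute $J$ such that $B_j=B_J$ for all $j\geq J$.
\end{lemma}

\begin{proof}
The sets $B_j$ increase with $j$. There are finitely many homomorphisms $F\to\mathfrak{S}_k$. So we can find $i\geq0$ and $q\geq1$ such that $\alpha=\rho\theta^i$, $\alpha'=\rho'\theta^i$ and $\eta=\theta^q$ satisfy $\pi\alpha\eta=\pi\alpha$ and $\pi\alpha'\eta=\pi\alpha'$. Put $J=i+qkd$.

Let $\beta\in B_{i+qn}$ for some $n$. Applying $\pi$ to the equations defining this set, we see that $\beta\alpha\beta^{-1}$ and $\alpha'$ have the same projection to $\mathfrak{S}_k$. Hence
$$\delta(r)=\beta\alpha(r)\beta^{-1}\alpha'(r)^{-1}$$
belongs to $\Z^k$, and $\delta(rs)=\delta(r)+\pi\alpha'(r)\cdot\delta(s)$. The maps $F\to\Z^k$ satisfying this identity form a free abelian group of rank $kd$. Since $\pi\alpha'\eta=\pi\alpha'$, composition with $\eta$ is an endomorphism of this group. We have $\delta\eta^n=0$, and the kernels of the powers of an endomorphism of $\Z^{kd}$ stabilize after at most $kd$ steps. So $\delta\eta^{kd}=0$, that is, $\beta\in B_J$.
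\end{proof}

\begin{prop}\label{prop:cohom}
If $X$ is dendric or primitive substitutive, then it has computable cohomology.
\end{prop}

\begin{proof}
Suppose that $X$ is dendric. By Theorem \ref{theo:tree}, the natural map from $F$ to the free group on the letters is an isomorphism, and it maps each $H_v$ onto the whole group. So $H_v=F$ for all $v$, and Lemma \ref{lemma:return} applies with $v=w$.

Suppose that $X$ is generated by a primitive substitutive sequence $z$. Put $u_0=z_0$, $u_{n+1}=\Theta_{z,u_n}(1)u_n$ and $y_n=\mathcal{D}_{u_n}(z)$. By Theorem \ref{theo:durand} we have $y_{n+1}=\mathcal{D}_1(y_n)$, and we can find $n$ and $p\geq1$ with $y_n=y_{n+p}$. The sequence $(y_j)_{j\geq n}$ then has period $p$. So, adding a multiple of $p$ to $n$, we may assume $|u_n|\geq m$. Take $w=u_n$ and
$$\theta=\Theta_{y_n,1}\Theta_{y_{n+1},1}\cdots\Theta_{y_{n+p-1},1}.$$
The words $v_j=u_{n+jp}$ are prefixes of $z$ of increasing lengths, and $\Theta_{z,v_j}=\Theta_{z,w}\theta^j$. Identifying $\RR_w$ with $\{1,\dots,d\}$, we get $H_{v_j}=\theta^j(F)$. With $J$ given by Lemma \ref{lemma:stab}, Lemma \ref{lemma:return} applies to $v=v_J$.
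\end{proof}

\subsection{The commutator subgroup}

For $g\in[[X]]$, the function \eqref{eq:flux} is $T$-invariant, hence constant. Its value $\ind(g)$ is the \emph{index} of $g$, and $\ind:[[X]]\to\Z$ is a homomorphism \cite{GPS}. The first return map to a non-empty clopen set, extended by the identity, has index $1$. A \emph{transposition} exchanges two disjoint clopen sets $V$ and $T^nV$ by $T^{\pm n}$ and fixes all other points. Put
$$K=C(X,\Z/2\Z)/\{f\circ T-f: f\in C(X,\Z/2\Z)\}.$$

\begin{theo}[\cite{Matui}, see also \cite{Cornulier}]\label{theo:matui}
The group $\ker(\ind)$ is generated by transpositions. There is a homomorphism $\sgn$ from $\ker(\ind)$ onto $K$ which sends the transposition of $V$ and $T^nV$ to $[\one_V]$. Its kernel is $[[X]]'$.
\end{theo}

Thus the abelian group $Q=[[X]]/[[X]]'$ contains $K$, with $2K=0$ and $Q/K\cong\Z$.

\begin{prop}\label{prop:comm}
If $X$ has computable cohomology, then conjugacy is decidable in $[[X]]'$.
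\end{prop}

\begin{proof}
First, membership in $[[X]]'$ is decidable. Given an element of index $0$, we write it as a product of transpositions by exhaustive search. This gives a map $c:X\to\Z/2\Z$ representing its signature. View $\Z/2\Z$ as $\mathfrak{S}_2\subset W_2$. Then $[c]=0$ if and only if \eqref{eq:coh} has a solution with $c'=1$, since we may apply $\pi$ to a solution.

Let $g,g'\in[[X]]'$. By Proposition \ref{prop:reduction} we may assume that they are conjugate in $[[X]]$, and we find a conjugator $h$ by search. We must decide whether $hC$ meets $[[X]]'$, where $C$ is the centralizer of $g$ in $[[X]]$. We have $C=C_\infty\times C_1\times\dots\times C_L$, where $C_\ell$ consists of the elements of $C$ supported in $X_\ell(g)$. Proposition \ref{prop:reduction} gives generators $y_1,\dots,y_m$ of $C_\infty$.

\emph{Case 1: all the $X_\ell(g)$ are empty.} We look for $n\in\Z^m$ such that $hy_1^{n_1}\cdots y_m^{n_m}$ is trivial in $Q$. The vectors $n$ for which this element has index $0$ form the empty set or a computable coset of a subgroup $\Lambda\leq\Z^m$. On this coset the class in $Q$ depends only on $n$ modulo $2\Lambda$, because $2K=0$. So finitely many membership tests suffice.

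\emph{Case 2: some $X_\ell(g)$ is non-empty.} Fix such an $\ell$ and put $U=U_\ell(g)$. For $y\in[[X]]$ supported in $U$, the element
$$\Delta(y)=\prod_{t=0}^{\ell-1}g^tyg^{-t}$$
belongs to $C_\ell$, and its class in $Q$ is $\ell$ times that of $y$. An element of $C_\ell$ permutes the orbits of size $\ell$. So it is the product of some $\Delta(y)$ and of an element of $C_\ell$ that preserves each orbit, and the latter has finite order. Hence $\ind(C_\ell)=\ell\Z$.

We claim that the image of $C_\ell$ in $Q$ contains $K$. Let $\tau$ be the transposition of two subsets $V$ and $T^nV$ of $U$. If $\ell$ is odd, then $\sgn\Delta(\tau)=[\one_V]$. If $\ell$ is even, consider the element of $C_\ell$ equal to $g$ on $V\cup gV\cup\dots\cup g^{\ell-1}V$ and to the identity elsewhere. It is a product of $\ell-1$ conjugates of the involution exchanging $V$ and $gV$ by $g^{\pm1}$, so its signature is again $[\one_V]$. By minimality, every clopen set is a finite disjoint union of clopen sets each having two disjoint translates inside $U$. So these classes $[\one_V]$ generate $K$, and the claim follows.

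Therefore $hC$ meets $[[X]]'$ if and only if $\ind(h)\in\ind(C)$. This subgroup of $\Z$ is generated by the integers $\ind(y_i)$ and the integers $\ell$ with $X_\ell(g)\neq\emptyset$, so the condition is decidable.
\end{proof}

\begin{theo}\label{theo:minimal}
Let $X$ be an infinite minimal subshift which is primitive substitutive, or dendric with recursive language. Then conjugacy is decidable in $[[X]]$ and in $[[X]]'$. In the substitutive case, the substitution and the letter-to-letter map may be part of the input.
\end{theo}

\begin{proof}
Combine Propositions \ref{prop:reduction}, \ref{prop:cohom} and \ref{prop:comm}. In the substitutive case every step is computable from the substitution and the letter-to-letter map.
\end{proof}

Together with the theorem of Grigorchuk and Medynets, this gives the following.

\begin{coro}
For an infinite minimal dendric subshift $X$, the group $[[X]]'$ has solvable conjugacy problem if and only if it has solvable word problem.
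\end{coro}

\section{A minimal subshift with unsolvable conjugacy problem}

Let $P$ be a recursively enumerable, non-recursive set of primes greater than $7$, and let $p_0,p_1,\dots$ be a recursive enumeration of $P$. Put $a_0=0$, $b_0=1$ and
$$a_{n+1}=a_na_nb_nb_na_n\,a_n^{p_n-5},\qquad b_{n+1}=a_na_nb_nb_na_n\,b_n^{p_n-5}.$$
The words $a_n$ and $b_n$ are distinct and have length $q_n=p_0\cdots p_{n-1}$. Let $X$ be the subshift whose language is the set of factors of the $a_n$.

A word of length at most $q_n$ belongs to $\LL(X)$ if and only if it occurs in $a_na_nb_nb_na_n$. It then occurs in both $a_{n+1}$ and $b_{n+1}$. So $X$ is minimal and $\LL(X)$ is recursive.

\begin{lemma}\label{lemma:primes}
The subshift $X$ is infinite. A prime $p$ belongs to $P$ if and only if there is a continuous $f:X\to\Z/p\Z$ with $f\circ T=f+1$.
\end{lemma}

\begin{proof}
By compactness, each $x\in X$ can be cut into blocks $a_n$ and $b_n$. This cutting is unique, by induction on $n$. Indeed, a cutting of level $n+1$ refines to the cutting of level $n$. In the latter, the runs of exactly two consecutive blocks $b_n$ are the third and fourth blocks of the words of level $n+1$, because $p_n-5>2$.

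So the position of the origin in its block of level $n$ defines a map $X\to\Z/q_n\Z$ that increases by $1$ under $T$. Its fibres are closed, so it is continuous. This shows that $X$ is infinite and that $f$ exists when $p\in P$.

Conversely, let $f$ be given. After composing with a power of $T$, we may assume that it depends only on $x_{[0,q_n)}$ for some $n$. As $a_na_n\in\LL(X)$, the prime $p$ divides $q_n$.
\end{proof}

\begin{theo}\label{theo:undec}
The finitely generated simple amenable group $[[X]]'$ has solvable word problem and unsolvable conjugacy problem. Conjugacy is also undecidable in $[[X]]$.
\end{theo}

\begin{proof}
The word problem is solvable because $\LL(X)$ is recursive \cite{GM}.

Given an odd prime $p$, compute a non-empty cylinder $B$ whose first return time $\nu$ is everywhere at least $2p$. Let $T_B$ be the first return map. For $y\in B$ and $0\leq j<p$, write $(y,j)$ for $T^jy$, and regard $j$ as an element of $\Z/p\Z$. These points form a clopen set $D$ disjoint from $T^pD$. Define $g_0$ and $\gamma$, supported in $D$, by
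$$g_0(y,j)=(T_By,j),\qquad\gamma(y,j)=(y,j+\nu(y)).$$
Put $g_1=T^pg_0^{-1}T^{-p}$, which is supported in $T^pD$, and
$$g=g_0\gamma g_1,\qquad g'=g_0g_1.$$
The element $g'$ is a commutator. By Theorem \ref{theo:matui}, every element of odd order lies in $[[X]]'$. Since $\gamma^p=1$, we get $g\in[[X]]'$. Words representing $g$ and $g'$ in a fixed finite generating set can be found by search.

Suppose $p\in P$, and take $f$ from Lemma \ref{lemma:primes}. Define $h$, supported in $D$, by $h(y,j)=(y,j+f(y))$. Then $h^p=1$, so $h\in[[X]]'$. Since $f(T_By)=f(y)+\nu(y)$, we have $hg_0h^{-1}=g_0\gamma$. Hence $hg'h^{-1}=g$.

Conversely, suppose that $hg'h^{-1}=g$ for some $h\in[[X]]$, and put $E=h(B)$. For each $x$, the set $B_x$ is a single $g'_x$-orbit tending to $+\infty$ in forward time. As $n_h$ is bounded, $E_x$ is a single $g_x$-orbit with the same property. It is therefore one of the $p$ orbits that make up $D_x$. So for each $y\in B$ there is a unique $f(y)\in\Z/p\Z$ with $(y,f(y))\in E$. The map $f$ is continuous because $E$ is clopen, and $f(T_By)=f(y)+\nu(y)$ because $E$ is $g$-invariant. Extend $f$ by $f(T^iy)=f(y)+i$ for $0\leq i<\nu(y)$. Lemma \ref{lemma:primes} then gives $p\in P$.

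Thus an algorithm for conjugacy in either group would decide $P$.
\end{proof}

\section{The conjugacy problem for sofic shifts}

In this section $X$ is a sofic shift, given by a finite automaton for $\LL(X)$, and $g,g'\in[[X]]$. We recode as in Section \ref{subsec:trav}. The number of infinite orbits of $g_x$ may now depend on $x$, and finite orbits may be arbitrarily large. We compare long orbits through their traversals of certain repeatable words.

\subsection{Idempotent words}

For $u,u'\in\LL(X)$ of length at least $\kappa$, write $u\equiv u'$ when the following three conditions hold.
\begin{itemize}
\item For all words $y,z$, we have $yuz\in\LL(X)$ if and only if $yu'z\in\LL(X)$.
\item The words $u$ and $u'$ have the same first $\kappa$ letters and the same last $\kappa$ letters. In particular the same arrows cross their left ends, and likewise their right ends.
\item For both $g$ and $g'$, the strands of $u$ and of $u'$ join the same entering arrows to the same exiting arrows.
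\end{itemize}
This is a decidable equivalence relation with finitely many classes. Replacing a factor of a word of $\LL(X)$ by an equivalent factor gives an equivalent word.

Call $u$ \emph{idempotent} if $uu\in\LL(X)$ and $uu\equiv u$. Then $u^n\equiv u$ for all $n\geq1$. So $X$ contains the periodic point $u^\Z$, which we place with a copy of $u$ starting at $0$.

Cut a long word at the multiples of $\kappa$, and colour each pair of cuts by the class of the factor between them. Ramsey's theorem gives a factor $u_1u_2$ with $u_1\equiv u_2\equiv u_1u_2$, and then $u_1$ is idempotent. So we can compute $N$ such that every word of $\LL_N(X)$ contains an idempotent. Let $\mathcal{E}$ be the finite set of idempotents of length at most $N$. A \emph{site} of $x$ is an interval $I$ with $x_I\in\mathcal{E}$.

\begin{lemma}\label{lemma:equi}
Given a sofic shift $X$ and clopen sets $U,V\subset X$, one can decide whether $U\approx V$.
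\end{lemma}

\begin{proof}
Recode so that $\one_U$ and $\one_V$ depend only on $x_0$, and define $N$ and $\mathcal{E}$ with $g=g'=1$. Extend $d=\one_U-\one_V$ additively from letters to words. We claim that any continuous $f$ with $f\circ T-f=d$ depends only on $x_{[0,N)}$.

Let $[i,i+|u|)\subset[0,N)$ be a site of $x$ carrying the word $u$. As $u^\Z\in X$ is periodic, $d(u)=0$. Let $\tilde x\in X$ be obtained by inserting $u^{2n}$ just after this site, the coordinates to the left being unchanged. By continuity, $f(T^jx)=f(T^j\tilde x)$ for all sufficiently negative $j$. Summing $d$, we get the same equality for all $j\leq i$. For large $n$ it follows that
$$f(T^ix)=f(T^i\tilde x)=f(T^{i+n|u|}\tilde x)=f(u^\Z).$$
Hence $f(x)=f(u^\Z)-d(x_{[0,i)})$, which proves the claim.

The set $Y$ of Lemma \ref{lemma:flux} is a computable sofic shift. So the condition of that lemma is a finite linear system over $\Z$. It has one unknown $f(w)$ for each $w\in\LL_N(X)$, one equation for each word of $\LL_{N+1}(X)$, and the equations $f(w)=0$ for $w\in\LL_N(Y)$.
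\end{proof}

We return to $g$ and $g'$. Let $u\in\mathcal{E}$ and $s\in S(u)$. Since $uu\equiv u$, some traversal of $uu$ enters and exits in the same way as $s$. It begins with $s$ in one copy of $u$ and ends with $s$ in the other. Let $m_s\neq0$ be the signed number of steps along it from $o(s)$ to $o(s)+|u|$. It is positive exactly when $s$ is rightward. Concatenating these paths gives a traversal of $u^n$ that passes through $s$ in every copy of $u$. By Lemma \ref{lemma:glue}, the infinite orbits of $g$ over $u^\Z$ are the orbits of the points $o(s)$, $s\in S(u)$, and these orbits are distinct. The same holds for $g'$.

\subsection{A finite criterion for long orbits}

A \emph{bridge} is a word $u_1vu_2\in\LL(X)$, with this factorization, where $u_1,u_2\in\mathcal{E}$ and $|v|\leq2N$. The rightward traversals of $u_1$ and the leftward traversals of $u_2$ are called \emph{inward}. The other traversals of $u_1$ and $u_2$ are called \emph{outward}.

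An inward traversal $s$ begins a strand of the bridge. This strand ends with an outward traversal $t$ and contains no other traversal of $u_1$ or $u_2$. We call $t$ the \emph{successor} of $s$, and the number of steps from $o(s)$ to $o(t)$ the \emph{delay} of $s$. Reversing time shows that each outward traversal is the successor of exactly one inward traversal. The same definitions apply to $g'$.

A \emph{certificate} consists, for each $u\in\mathcal{E}$, of a direction-preserving bijection $s\mapsto s'$ from $S(u)$ to $S'(u)$ and of integers $e(s)$, $s\in S(u)$, subject to the following condition. In every bridge, if an inward traversal $s$ has successor $t$ and delay $m$, then $s'$ has successor $t'$ and its delay $m'$ satisfies
\begin{equation}\label{eq:cert}
m'+e(t)=m+e(s).
\end{equation}
There are finitely many bridges and finitely many choices of bijections. For each choice, \eqref{eq:cert} is a finite linear system over $\Z$. So the existence of a certificate is decidable.

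\begin{prop}\label{prop:nec}
If $g$ and $g'$ are conjugate, then there is a certificate.
\end{prop}

\begin{proof}
Let $hgh^{-1}=g'$. For $u\in\mathcal{E}$ and $z=u^\Z$, the map $h_z$ sends the infinite orbits of $g_z$ bijectively to those of $g'_z$. Define $s'$ and $e(s)$ by
$$h_z(o(s))=(g'_z)^{e(s)}(o(s')).$$
The maps $g_z$, $g'_z$ and $h_z$ commute with translation by $|u|$. Computing $h_z(o(s)+|u|)$ in two ways gives $m_{s'}=m_s$. In particular directions are preserved.

Let $s$ be inward in the bridge $u_1vu_2$, with successor $t$ and delay $m$. Take $n$ large and $x\in X$ containing the word $w_n=u_1^{2n+1}vu_2^{2n+1}$. The bridge sits at the centre of $w_n$. Its strand from $s$ to $t$ extends, through the copies of $s$ and of $t$, to a strand of $w_n$. The same holds for every inward traversal, for $g$ and for $g'$, and distinct inward traversals give disjoint strands.

Let $a,b,a',b'$ be the first vertices of $s,t,s',t'$ in the middle copies of the blocks $u_i^{2n+1}$ to which they belong. Then
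$$b=g_x^M(a),\qquad M=m+n|m_s|+n|m_t|,$$
and the path from $a$ to $b$ stays at distance at least $n$ from the outside of $w_n$. For large $n$, the point $x$ agrees with a shift of $u_i^\Z$ on a large window around the middle copy of $u_i$. So $h_x(a)=(g'_x)^{e(s)}(a')$ and $h_x(b)=(g'_x)^{e(t)}(b')$. Hence there is a $g'_x$-path of length $M+e(s)-e(t)$ from $a'$ to $b'$.

Up to a bounded number of steps at each end, this path is the image under $h_x$ of the path from $a$ to $b$. As $n_h$ is bounded, it stays inside $w_n$ when $n$ is large. So $a'$ and $b'$ lie on the same strand of $w_n$, which means that $t'$ is the successor of $s'$. Measuring the path along this strand gives
$$M+e(s)-e(t)=m'+n|m_{s'}|+n|m_{t'}|.$$
This is \eqref{eq:cert}.
\end{proof}

\begin{prop}\label{prop:suf}
If there is a certificate, then condition (2) of Lemma \ref{lemma:split} holds with $L=7N$.
\end{prop}

\begin{proof}
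Fix $x\in X$. A \emph{net} is a bi-infinite increasing sequence of disjoint sites of $x$, consecutive sites being separated by at most $2N$ positions. It is \emph{tight} if they are separated by fewer than $N$ positions. Every interval of $N$ points contains a site, so every site belongs to a tight net.

\emph{Step 1: a net defines a conjugacy.} Let $\NN$ be a net. Let $\Sigma$ and $\Sigma'$ be the sets of traversals of its sites for $g_x$ and for $g'_x$. Let $\Omega$ and $\Omega'$ be the unions of the orbits that contain them. Consecutive sites span a bridge. Each $s\in\Sigma$ is inward in one of the two bridges containing its site and outward in the other. So the successor map is a permutation of $\Sigma$, and it sends $s$ to the next element of $\Sigma$ along its orbit.

Therefore the map $(s,j)\mapsto g_x^j(o(s))$ identifies $\Omega$ with the quotient of $\Sigma\times\Z$ by the relations $(s,j+m)\sim(t,j)$, where $t$ and $m$ are the successor and the delay of $s$. There is a similar description of $\Omega'$. By \eqref{eq:cert}, the bijection $(s,j)\mapsto(s',j+e(s))$ carries the first set of relations onto the second. So
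\begin{equation}\label{eq:hN}
h^\NN\big(g_x^j(o(s))\big)=(g'_x)^{j+e(s)}(o(s'))
\end{equation}
defines a bijection $\Omega\to\Omega'$ that conjugates $g_x$ to $g'_x$. In particular it preserves the sizes of orbits.

\emph{Step 2: on long orbits the net does not matter.} Let $O$ be a $g_x$-orbit with more than $7N$ elements. It contains points $a$ and $b$ with $b\geq a+7N$. Let $\NN_1$ and $\NN_2$ be tight nets. Let $I$ be the first site of $\NN_1$ entirely to the right of $a$, and $J$ the first site of $\NN_2$ entirely to the right of $I$. Fewer than $2N$ positions separate $I$ from $J$, and both lie strictly between $a$ and $b$. By (T1), $O$ contains a traversal of $I$ and a traversal of $J$.

The sites of $\NN_1$ up to $I$, followed by the sites of $\NN_2$ from $J$ on, form a net $\NN$. By \eqref{eq:hN} applied to a traversal of $I$, the maps $h^{\NN_1}$ and $h^\NN$ agree on $O$. By \eqref{eq:hN} applied to a traversal of $J$, so do $h^\NN$ and $h^{\NN_2}$.

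The same estimate shows that every orbit of $g_x$ or $g'_x$ with more than $7N$ elements contains a traversal of a site of any given tight net. So all tight nets define the same bijection $h_x$, from the union of the $g_x$-orbits of size greater than $7N$ to the union of the $g'_x$-orbits of size greater than $7N$.

\emph{Step 3: the conjugacy is local.} Since $h_x$ does not depend on the tight net, $h_x(1+i)=1+h_{Tx}(i)$. Let $x\in X_{>7N}(g)$. Then $0=g_x^j(o(s))$ for some $j$ and some traversal $s$ of a site. This site belongs to a tight net, so $h_x(0)=(g'_x)^{j+e(s)}(o(s'))$. These formulas involve finitely many coordinates of $x$, so they remain valid near $x$. Hence $h_x(0)$ is continuous on $X_{>7N}(g)$.
\end{proof}

\begin{theo}\label{theo:sofic}
There is an algorithm which, given a sofic shift $X$ and $g,g'\in[[X]]$, decides whether $g$ and $g'$ are conjugate in $[[X]]$.
\end{theo}

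\begin{proof}
By Lemma \ref{lemma:split} and Propositions \ref{prop:nec} and \ref{prop:suf}, the elements $g$ and $g'$ are conjugate if and only if there is a certificate and $U_\ell(g)\approx U_\ell(g')$ for all $\ell\leq7N$. We saw that the first condition is decidable. The second is decidable by Lemma \ref{lemma:equi}.
\end{proof}

\begin{coro}
The topological full group of a full shift over $\Z$ has decidable conjugacy problem.
\end{coro}

\begin{thebibliography}{99}

\bibitem{AAO} L. Alvin, D. D. Ash and N. S. Ormes, \emph{Bounded topological speedups}, arXiv:1610.03537.

\bibitem{BKS} S. Barbieri, J. Kari and V. Salo, \emph{The group of reversible Turing machines: subgroups, generators and computability}, arXiv:2303.17270.

\bibitem{Tree} V. Berth\'e, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer and G. Rindone, \emph{Acyclic, connected and tree sets}, Monatsh. Math. 176 (2015), 521--550.

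\bibitem{Cornulier} Y. de Cornulier, \emph{Groupes pleins-topologiques [d'apr\`es Matui, Juschenko, Monod, \dots]}, Ast\'erisque 361 (2014), 183--223.

\bibitem{Du98} F. Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. 179 (1998), 89--101.

\bibitem{Du12} F. Durand, \emph{HD0L $\omega$-equivalence and periodicity problems in the primitive case}, Unif. Distrib. Theory 7 (2012), 199--215.

\bibitem{GPS} T. Giordano, I. F. Putnam and C. F. Skau, \emph{Full groups of Cantor minimal systems}, Israel J. Math. 111 (1999), 285--320.

\bibitem{GM} R. Grigorchuk and K. Medynets, \emph{Presentations of topological full groups by generators and relations}, J. Algebra 500 (2018), 46--68.

\bibitem{JM} K. Juschenko and N. Monod, \emph{Cantor systems, piecewise translations and simple amenable groups}, Ann. of Math. 178 (2013), 775--787.

\bibitem{Matui} H. Matui, \emph{Some remarks on topological full groups of Cantor minimal systems}, Internat. J. Math. 17 (2006), 231--251.

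\bibitem{Salo} V. Salo, \emph{Conjugacy of reversible cellular automata and one-head machines}, arXiv:2011.07827.

\bibitem{ST} V. Salo and I. T\"orm\"a, \emph{Category theory of symbolic dynamics}, Theoret. Comput. Sci. 567 (2015), 21--45.

\bibitem{Scott} E. A. Scott, \emph{A finitely presented simple group with unsolvable conjugacy problem}, J. Algebra 90 (1984), 333--353.

\bibitem{Shep} J. C. Shepherdson, \emph{The reduction of two-way automata to one-way automata}, IBM J. Res. Develop. 3 (1959), 198--200.

\bibitem{Tarocchi} M. Tarocchi, \emph{Topological full groups of irreducible edge shifts have solvable conjugacy problem}, arXiv:2508.02582.

\end{thebibliography}

\end{document}
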